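# Products of asymptotically hyperbolic manifolds: resolvent asymptotics and the Martin boundary from Stone's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Mazzeo and Vasy on products of asymptotically hyperbolic manifolds. The expansion of the resolvent on the continuous spectrum is reduced to the far-field expansion for the Helmholtz equation in the plane. The Martin compactification is obtained from a ratio limit for the heat flow on one factor. Both proofs allow eigenvalues and threshold resonances.

## 1. Previous results and what is new

Let $X=M_1\times M_2$ be a product of asymptotically hyperbolic manifolds, let $H=-\Delta_X$, and let $R(\mu)=(H-\mu)^{-1}$. Mazzeo and Vasy [MV] state two theorems in their introduction. The first, detailed in their Theorem 7.1, is a full expansion of $R(\mu-i0)f$ at infinity. The second describes the Martin compactification of $X$. For two hyperbolic spaces this compactification is due to Giulini and Woess [GW]; for symmetric spaces see [GJT]. For general factors I know of no proof other than that of [MV].

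That proof writes $R(\mu)$ as a contour integral of the product of the two resolvents. It then needs:

- uniform weighted high-energy estimates, obtained by reworking the Mazzeo–Melrose parametrix;
- direction-dependent contours, with stationary phase arguments for the side faces, the front face and the corners;
- for the Martin boundary, iterated blow-ups and the push-forward theorem, to handle a saddle point meeting a pole.

The proofs here avoid these steps. They rest on one observation: on each factor, Stone's formula is a Fourier integral in $r=-\log x$.

- **Theorem A** follows because the part of $R(\mu-i0)f$ with energy near $\mu$ is exactly the resolvent of the Euclidean plane applied to a Schwartz function with parameters. One formula covers all faces and corners, and no contour is used.
- **Theorem B** is independent of Theorem A. It needs only ratios and exponential growth rates, which come from a Gaussian integral on one factor.

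The results are also slightly stronger. Threshold resonances, which are excluded in [MV, §6.1 and Theorem 7.1], are allowed. We also prove injectivity of the Martin map on a *neighbourhood* of the front face; this is stated in [MV], whose §9 checks it on the face itself. The other results of [MV] (analytic continuation, the full expansion off the spectrum, the resolvent double space) are neither used nor reproved.

Several ingredients have precedents. Spectral measures were used for sums of tensor products in [BD]. Obtaining the Green function of a product by integrating in time is the approach of [GW, PW]. Chen and Hassell [CH] shift the contour in Stone's formula to bound the heat kernel, using high-energy estimates on Cartan–Hadamard manifolds without eigenvalues or threshold resonance. Subtracting a pole near a saddle goes back to [vdW]. Lemma 1 is classical (see [Me, Chapter 1]), and the conjugation argument in Lemma 2 is standard in commutator theory [ABG].

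## 2. Setting and statements

We write $\langle u,v\rangle=\int uv\,dV$. The space $\dot C^\infty$ consists of smooth functions vanishing to infinite order at the boundary. The index $j$ is dropped when only one factor is involved.

### One factor

Let $M$ be the interior of a compact connected manifold with boundary $\overline M$, of dimension $k+1\ge2$. Let $x<1$ be a boundary defining function. We assume that $x^2g$ is a smooth metric on $\overline M$ and that $|dx|_{x^2g}=1$ on $\partial M$. Put $r=-\log x$ and $L=-\Delta_g-k^2/4$. For $\operatorname{Re}a>0$ put

$$G(a)=(L+a^2)^{-1},\qquad A(a)=x^{-k/2-a}G(a),\qquad B(a)=2aA(a).$$

Beyond textbook analysis, we use only the following results of Mazzeo–Melrose and Mazzeo [MM, Ma]. They concern a single factor and are also the starting point of [MV]. For these formulations see [GZ, §3, especially Proposition 3.1] and [Gu, §3.3]; for the absence of an eigenvalue at $0$ see also [Bo].

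**(M1)** The spectrum of $L$ consists of $[0,\infty)$, which contains no eigenvalue, and finitely many eigenvalues $-\nu^2$, $\nu>0$. Their projections $\Pi_\nu$ have finite rank and range in $x^{k/2+\nu}C^\infty(\overline M)$.

**(M2)** $A(a):\dot C^\infty(\overline M)\to C^\infty(\overline M)$ is a meromorphic family of continuous operators near $\{\operatorname{Re}a\ge0\}$. Its only poles in this closed half-plane are the numbers $\nu$ and possibly $0$.

**(M3)** Off the diagonal, $G(a)$ has kernel $(x(z)x(w))^{k/2+a}F(a;z,w)$. Here $F$ is smooth on $\overline M^2\setminus\mathrm{diag}$ and holomorphic in $a$ away from the poles.

The poles in (M2) are simple, by the spectral theorem. At $0$ this holds because $\ker L=0$, so $a^2G(a)\to0$ strongly as $a\downarrow0$. In particular, **$B$ is holomorphic near the imaginary axis.** We call $M$ *resonant* if $0$ is a pole of $A$. Otherwise $B(0)=0$.

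For $y\in\partial M$, the Poisson kernel is $P_{a,y}(z)=x(z)^{k/2+a}F(a;z,y)$. It solves $(L+a^2)P_{a,y}=0$, and $A(a)f(y)=\langle P_{a,y},f\rangle$ for $f\in C_c^\infty(M)$.

If $M$ is not resonant, put $S=-G'(0)$. Then $LS=SL=0$, so $S$ has a smooth kernel, the *spherical function* of [MV]. For $w\in\overline M$ define $S_w$ by

$$\langle S_w,f\rangle=\big(A(0)f-r^{-1}A'(0)f\big)(w).\tag{1}$$

Thus $S_w=S(\cdot,w)/(x^{k/2}r)(w)$ for $w\in M$, and $S_w=P_{0,w}$ for $w\in\partial M$.

### The product

Put $\overline X=\overline M_1\times\overline M_2$ and

$$\mu_0=\frac{k_1^2+k_2^2}4,\qquad W=x_1^{k_1/2}x_2^{k_2/2},\qquad \ell=\sqrt{r_1^2+r_2^2},\qquad \omega=\frac{(r_1,r_2)}{\ell}.$$

Let $\overline M_{\log}$ be $\overline M$ with $1/r$ as its boundary defining function. As in [MV], $\widetilde X$ is the blow-up of $(\overline M_1)_{\log}\times(\overline M_2)_{\log}$ at its corner. The map $\widetilde X\to\overline X$ and the function $\omega$ are smooth.

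The front face has defining function $\varrho=(r_1^{-2}+r_2^{-2})^{1/2}$. The side faces $\overline M_1\times\partial M_2$ and $\partial M_1\times\overline M_2$ have defining functions $\omega_1$ and $\omega_2$ respectively. Also $1/\ell=\varrho\,\omega_1\omega_2$. A point of $\partial\widetilde X$ is a triple $(w_1,w_2,\omega)$ with $w_j\in\overline M_j$, where $w_j\in\partial M_j$ whenever $\omega_j>0$.

**Theorem A.** *Let $f\in\dot C^\infty(\overline X)$ and $\mu=\mu_0+\kappa^2$ with $\kappa>0$. The limit $R(\mu-i0)f$ exists in $L^2_{\rm loc}$ and equals*

$$W\frac{e^{-i\kappa\ell}}{\sqrt{8\pi i\kappa\ell}}\,h+\sum_\nu\Pi_{1,\nu}\,G_2\big(i\sqrt{\kappa^2+\nu^2}\big)f+\sum_\nu G_1\big(i\sqrt{\kappa^2+\nu^2}\big)\,\Pi_{2,\nu}f,\tag{2}$$

*where $h\in C^\infty(\widetilde X)$ and*

$$h=B_1(i\kappa\omega_1)B_2(i\kappa\omega_2)f\quad\text{on }\partial\widetilde X.\tag{3}$$

*If $M_1$ is not resonant, then $h\in\omega_1C^\infty(\widetilde X)$ and*

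$$x_1^{k_1/2}\,\ell h=2i\kappa\,S_1B_2(i\kappa)f\quad\text{on }M_1\times\partial M_2.\tag{4}$$

*The same holds with the factors exchanged.*

This contains [MV, Theorem 7.1], where $\rho=1/\ell$. Indeed, $\ell^{-1/2}h$ is one-step polyhomogeneous. It has order $1/2$ at the front face and, without resonances, order $3/2$ at the side faces. Formulas (3) and (4) give its principal symbols. By (M2), the first sum in (2) consists of terms $x_2^{k_2/2+i\sqrt{\mu-\lambda-k_2^2/4}}\,\varphi\otimes v$, where $\varphi$ is an eigenfunction of $-\Delta_{g_1}$ with eigenvalue $\lambda$ and $v\in C^\infty(\overline M_2)$. The second sum is symmetric.

For the second theorem, write $\inf\operatorname{spec}L=-\sigma^2$ with $\sigma\ge0$. Call $M$ *critical* if $\sigma$ is a pole of $G$, that is, if $M$ has an eigenvalue or is resonant. The residue is then $\phi\otimes\phi$ with $\phi>0$ (Lemma 3). Otherwise call $M$ *subcritical*. Define

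$$K_{a,w}=\begin{cases}P_{a,w}&\text{if }a>\sigma,\ w\in\partial M,\\ \phi&\text{if }a=\sigma\text{ and }M\text{ is critical},\\ S_w&\text{if }a=\sigma=0\text{ and }M\text{ is subcritical.}\end{cases}$$

Now let $\mu<\inf\operatorname{spec}H$, so that $\mu=\mu_0-\kappa^2$ with $\kappa>(\sigma_1^2+\sigma_2^2)^{1/2}$. Fix $o\in X$. The Martin compactification $\overline X_M$ adds to $X$ the locally uniform limits of $R(\mu;\cdot,z)/R(\mu;o,z)$ as $z$ leaves every compact set. Put

$$a(\omega)=\begin{cases}\big(\sigma_1,\sqrt{\kappa^2-\sigma_1^2}\big)&\text{if }\kappa\omega_1\le\sigma_1,\\ \big(\sqrt{\kappa^2-\sigma_2^2},\sigma_2\big)&\text{if }\kappa\omega_2\le\sigma_2,\\ \kappa\omega&\text{on the remaining nonempty open arc }\mathcal I.\end{cases}$$

**Theorem B.** *The identity of $X$ extends to a continuous surjection $\pi:\widetilde X\to\overline X_M$. It sends $(w_1,w_2,\omega)$ to $K^1_{a_1,w_1}\otimes K^2_{a_2,w_2}$, normalized at $o$, where $(a_1,a_2)=a(\omega)$.*

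*(i) If both factors are subcritical, $\pi$ is injective on a neighbourhood of the front face. It identifies distinct points exactly when they are points $(w_1,y_2),(w_1',y_2)$ of the side face $\overline M_1\times\partial M_2$ with $S_{w_1}$ and $S_{w_1'}$ proportional, or likewise on the other side face.*

*(ii) If both factors are critical, in particular if both have eigenvalues, then*

$$\partial\overline X_M=\partial M_1\sqcup\partial M_2\sqcup(\partial M_1\times\partial M_2\times\mathcal I).$$

*It is the quotient of $\partial\widetilde X$ obtained by projecting $\{\kappa\omega_1\le\sigma_1\}$ onto $\partial M_2$ and $\{\kappa\omega_2\le\sigma_2\}$ onto $\partial M_1$.*

The introduction of [MV] states (i) for factors without eigenvalues. The absence of resonances is assumed in their §6.1, and the final remark below shows that it is necessary.

## 3. Stone's formula

For $\xi>0$ we have $G(\pm i\xi)=(L-\xi^2\pm i0)^{-1}$. By Stone's formula, the spectral measure of $L$ at $\xi^2$ is

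$$\frac1{2\pi i}\big(G(-i\xi)-G(i\xi)\big)\,2\xi\,d\xi .$$

Also $2i\xi\,G(i\xi)=x^{k/2}e^{-i\xi r}B(i\xi)$. So for $f\in\dot C^\infty(\overline M)$ and bounded Borel $\psi$ of compact support,

$$\psi(L)f=\frac{x^{k/2}}{2\pi}\int_{\mathbb R}e^{-i\xi r}\,\psi(\xi^2)\,B(i\xi)f\,d\xi+\sum_\nu\psi(-\nu^2)\Pi_\nu f.\tag{5}$$

## 4. Proof of Theorem A

**Lemma 1 (far field in the plane).** *For $b\in C_c^\infty(\mathbb R^2)$ and $p\in\mathbb R^2$ let*

$$I[b](p)=\lim_{\varepsilon\downarrow0}\frac1{(2\pi)^2}\int\frac{e^{-i\xi\cdot p}\,b(\xi)}{|\xi|^2-\kappa^2+i\varepsilon}\,d\xi .$$

*The limit is locally uniform, and for $\ell>0$, $|\omega|=1$,*

$$I[b](\ell\omega)=\frac{e^{-i\kappa\ell}}{\sqrt{8\pi i\kappa\ell}}\,h_0(1/\ell,\omega),\qquad h_0\in C^\infty([0,\infty)\times\mathbb S^1),\qquad h_0(0,\omega)=b(\kappa\omega).$$

*If $b$ depends smoothly on parameters, with support in a fixed compact set, then $h_0$ is jointly smooth.*

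*Proof.* The function $v(s)=(2\pi)^{-2}\int e^{-i\xi\cdot s}b(\xi)\,d\xi$ is Schwartz. The planar resolvent $(-\Delta+a^2)^{-1}$ is convolution with $K_0(a|p|)/2\pi$, where $K_0$ is the Bessel function. By dominated convergence, $I[b]=E*v$ with

$$E(p)=\frac{K_0(i\kappa|p|)}{2\pi}=\frac{e^{-i\kappa|p|}}{\sqrt{8\pi i\kappa|p|}}\,\eta(1/|p|).$$

By Hankel's expansion, $\eta\in C^\infty([0,\infty))$ and $\eta(0)=1$.

Let $\theta$ be a cutoff supported in $|s|\le\frac12$ and equal to $1$ near $0$. Insert $\theta(s/|p|)$ in $\int E(p-s)v(s)\,ds$. The error decreases rapidly in $p$ with all derivatives: substitute $s\mapsto p-s$, and use that $E$ is locally integrable and bounded at infinity.

Put $p=\ell\omega$, $\rho=1/\ell$ and $d=|\omega-\rho s|$. Then $|p-s|=\ell d$, and $\frac12\le d\le\frac32$ on the support of the cutoff. The remaining integral contributes to $h_0$ the function

$$\int\exp\Big(i\kappa\,\frac{2\omega\cdot s-\rho|s|^2}{1+d}\Big)\,d^{-1/2}\,\eta(\rho/d)\,\theta(\rho s)\,v(s)\,ds .$$

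Every $(\rho,\omega)$-derivative of the factor multiplying $v(s)$ is polynomially bounded in $s$, uniformly down to $\rho=0$. So the integral is smooth, jointly with any parameters. At $\rho=0$ it equals $\int e^{i\kappa\omega\cdot s}v(s)\,ds=b(\kappa\omega)$. ∎

Let $\mathcal S=W\dot C^\infty(\widetilde X)$. Multiplication by $\sqrt\ell\,e^{i\kappa\ell}$ preserves $\dot C^\infty(\widetilde X)$. So a term in $\mathcal S$ can be absorbed into the first term of (2) without changing the Taylor series of $h$ at the boundary.

**Lemma 2.** *Let $T=(H+1)^{-1}$ and $\psi\in C_c^\infty(\mathbb R)$. Then $\psi(T)\mathcal S\subset\mathcal S$.*

*Proof.* Let $\mathcal V$ consist of the multiplication operators $ir_1,ir_2$ and the real smooth vector fields on $\overline M_1$ or $\overline M_2$ tangent to the boundary. Then

$$u\in\mathcal S\iff V_1\cdots V_nu\in L^2(X)\ \text{ for all }n\ge0\text{ and all }V_i\in\mathcal V.\tag{6}$$

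To see this, regard $M_j$ as a manifold with a cylindrical end, with axial coordinate $r_j$. Then $\dot C^\infty(\widetilde X)$ is the space of functions that are $O(\ell^{-\infty})$ with all cylindrical derivatives. The measure $W^2dV$ is comparable to the cylindrical volume, and $VW/W$ is smooth on $\overline X$ for each vector field $V\in\mathcal V$. So (6) is Sobolev's embedding applied to $u/W$.

Fix $u\in\mathcal S$ and $V_1,\dots,V_n\in\mathcal V$. Put $U_s=e^{s_1V_1}\cdots e^{s_nV_n}$ for $|s|<1$. Each factor is either pull-back by a diffeomorphism of some $\overline M_j$ or multiplication by an imaginary power of $x_j$. Thus $U_s^{\pm1}$ are uniformly bounded on $L^2$ and on the second-order Sobolev space $\mathcal D$ of $X$. Also $s\mapsto U_su$ is smooth into $L^2$.

Conjugation by $U_s$ preserves the class of second-order operators built from the vector fields $x_j\partial$, with $\partial$ smooth on $\overline M_j$, and coefficients smooth on $\overline X$. The conjugated coefficients are smooth in $s$ as well. Hence $U_s(H+1)U_s^{-1}:\mathcal D\to L^2$ is a norm-smooth family. It consists of isomorphisms, since $X$ has bounded geometry. So its inverse $T_s=U_sTU_s^{-1}$ is norm-smooth on $L^2$.

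The operators $e^{itT_s}=U_se^{itT}U_s^{-1}$ are uniformly bounded for real $t$. Duhamel's formula therefore gives $\|\partial_s^\beta e^{itT_s}\|\le C_\beta(1+|t|)^{|\beta|}$. Consequently

$$U_s\psi(T)u=\frac1{2\pi}\int\hat\psi(t)\,e^{itT_s}U_su\,dt$$

is smooth in $s$ with values in $L^2$. Applying $\partial_{s_1}\cdots\partial_{s_n}$ at $s=0$ gives $V_1\cdots V_n\psi(T)u\in L^2$. ∎

**Proof of Theorem A.** Put $\Pi_j=\sum_\nu\Pi_{j,\nu}$ and $f_c=(1-\Pi_1)(1-\Pi_2)f$. Then

$$f=f_c+\Pi_1f+\Pi_2f-\Pi_1\Pi_2f,$$

and all four terms lie in $\mathcal S$ by (M1). We apply $R(\mu-i\varepsilon)=(L_1+L_2-\kappa^2+i\varepsilon)^{-1}$ to each.

*Eigenfunctions.* On the range of $\Pi_{j,\nu}$ we have $L_j=-\nu^2$. So by (M2), the terms $\Pi_1f$ and $\Pi_2f$ give exactly the two sums in (2) as $\varepsilon\downarrow0$. The term $\Pi_1\Pi_2f$ is a finite sum of products of eigenfunctions, with negative eigenvalues for $L_1+L_2$. It contributes an element of $\mathcal S$.

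*Energies away from $\mu$.* Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $\kappa^2$. The functions $(1-\chi(\lambda))/(\lambda-\kappa^2+i\varepsilon)$ converge uniformly as $\varepsilon\downarrow0$. Their limit is a smooth function of $(\lambda+\mu_0+1)^{-1}\in[0,1]$. By Lemma 2, the part $(1-\chi(L_1+L_2))f_c$ contributes an element of $\mathcal S$.

*Energies near $\mu$.* Put

$$b(\xi,z)=\chi(|\xi|^2)\,\big(B_1(i\xi_1)B_2(i\xi_2)f\big)(z).$$

Applying (M2) in one variable at a time shows that $b$ is smooth on $\mathbb R^2\times\overline X$. Now apply (5) in both variables. This is immediate for multipliers $\psi_1(L_1)\psi_2(L_2)$, and extends to continuous compactly supported $\psi(L_1,L_2)$ by uniform approximation. It shows that $\chi(L_1+L_2)f_c$ contributes exactly

$$W\cdot I[b(\cdot,z)](r_1,r_2).$$

Since $1/\ell$, $\omega$ and $z\in\overline X$ are smooth functions on $\widetilde X$, Lemma 1 gives (2) and (3).

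*Side faces.* If $M_1$ is not resonant, then $B_1(0)=0$. By (3), $h$ vanishes on the face $\{\omega_1=0\}$, so $h\in\omega_1C^\infty(\widetilde X)$.

To compute the leading coefficient there, fix $z_1\in M_1$. Then

$$x_1^{k_1/2}I[b](r_1,r_2)=I\big[\chi(|\xi|^2)\,2i\xi_1G_1(i\xi_1)B_2(i\xi_2)f\big](0,r_2).$$

Only the part of the amplitude that is even in $\xi_1$ contributes. It has the form $\xi_1^2c(\xi)$, with $c$ smooth and $c(0,\kappa)=2S_1B_2(i\kappa)f$. By Lemma 1,

$$I[\xi_1^2c](0,r_2)=-\partial_{p_1}^2I[c](0,r_2)=\frac{e^{-i\kappa r_2}}{\sqrt{8\pi i\kappa r_2}}\Big(\frac{i\kappa}{r_2}\,c(0,\kappa)+O(r_2^{-2})\Big).$$

Since $\ell-r_2\to0$ as $r_2\to\infty$, this is (4). ∎

## 5. Proof of Theorem B

### 5.1. Positivity

**Lemma 3.**

*(a) If $a\ge\sigma$ is not a pole, then $F(a;z,y)>0$ for $y\in\partial M$ and $z\in\overline M\setminus\{y\}$.*

*(b) If $M$ is critical, the residue of $G$ at $\sigma$ is $\phi\otimes\phi$, where $(L+\sigma^2)\phi=0$ and $\tilde\phi=x^{-k/2-\sigma}\phi$ is smooth and positive on $\overline M$.*

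*(c) If $M$ is subcritical, then $S_w>0$ for every $w\in\overline M$.*

*In particular, every $K_{a,w}$ is a positive solution of $(L+a^2)K=0$.*

*Proof.* We first show that if $a\ge0$ and $u>0$ solves $(L+a^2)u=0$ near infinity, then

$$u\ge c\,x^{k/2+a}\quad\text{near infinity, for some }c>0.\tag{7}$$

Put $v=x^{k/2+a}(1+x^{1/2})$ and $\Psi=x^{k/2}r^{1/2}$. We have $|\nabla r|^2=1+O(x)$ and $\Delta r=k+O(x)$. Hence, on a small collar $\{x\le\epsilon\}$,

$$(L+a^2)v=x^{k/2+a}\big(-(a+\tfrac14)x^{1/2}+O(x)\big)<0,$$

$$(L+a^2)\Psi\ge x^{k/2}\big(\tfrac14r^{-3/2}+O(xr^{1/2})\big)>0 .$$

Choose $c>0$ with $cv\le u$ on $\{x=\epsilon\}$. Suppose $(cv-u)/\Psi$ is positive somewhere in the collar. Since $v/\Psi\to0$ at infinity, it attains a maximum $m>0$ inside. Then $m\Psi+u-cv$ is a nonnegative strict supersolution with an interior zero, which is impossible. This proves (7).

(a) For $a>\sigma$, the kernel of $G(a)=\int_0^\infty e^{-a^2t}e^{-tL}dt$ is positive and decreasing in $a$. So it is also positive at $a=0$ in the subcritical case. Applying (7) to $G(a;z,\cdot)$ gives $P_{a,y}>0$. Applying (7) to $P_{a,y}$ gives the claim for $z\in\partial M$.

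(b) The residue is nonzero, symmetric and positivity preserving. Its range consists of solutions in $x^{k/2+\sigma}C^\infty(\overline M)$, and contains some nonzero $\phi\ge0$. The strong maximum principle and (7) give $\tilde\phi>0$ on $\overline M$. If $u$ is any real element of the range, let $c=\min_{\overline M}u/\phi$. The nonnegative solution $u-c\phi$ must vanish, since otherwise the same argument would make $u/\phi-c$ positive on $\overline M$. So the residue has rank one, and we rescale $\phi$.

(c) Monotonicity in $a$ gives $S\ge0$. The kernel solves $(L_z+L_w)S=0$ on $M\times M$. It is not identically zero, because $S_w\to P_{0,y}$ as $w\to y\in\partial M$. So it is positive by the strong maximum principle. For $w\in\partial M$ use (a). ∎

### 5.2. The heat flow on one factor

Bounded geometry gives $\|u\|_\infty\le C\|(1-\Delta)^mu\|_2$ for large $m$. Thus, for $f\in C_c^\infty(M)$,

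$$\|\psi(L)f\|_\infty\le C_f\sup_{\operatorname{spec}L}|\psi|.\tag{8}$$

**Proposition 4.** *Suppose that $t_n\to\infty$, that $z_n\in M$ tends to $w\in\overline M$, and that $\alpha_n=r(z_n)/(2t_n)\to\alpha<\infty$. Put $a=\max(\alpha,\sigma)$. There are positive numbers*

$$c_n=x(z_n)^{k/2}\exp\big(t_n(a^2-2a\alpha)+o(t_n)\big),$$

*independent of $f$, such that $e^{-t_nL}f(z_n)/c_n\to\langle K_{a,w},f\rangle$ for all $f\in C_c^\infty(M)$.*

*Proof.* Write $t,r,x$ for $t_n,r(z_n),x(z_n)$, and put

$$a_n=\max(\alpha_n,\sigma),\qquad q(\zeta)=e^{t\zeta^2-r\zeta},\qquad b(\zeta)=B(\zeta)f(z_n).$$

Then $\log q(a_n)=t(a^2-2a\alpha)+o(t)$. By (M2), $b$ and its derivatives are bounded, uniformly in $n$, on compact subsets of $\{\operatorname{Re}\zeta\ge0\}$ that avoid the numbers $\nu$.

Fix a large $N$. By (8), the spectrum above $N^2$ contributes $O(e^{-tN^2})$ to $e^{-tL}f$. Apply (5) to the rest. After division by $x^{k/2}$, its eigenvalue terms are exactly the residues of $qb$. Moving the segment $[-iN,iN]$ to the right therefore gives

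$$x^{-k/2}e^{-tL}f(z_n)=\frac1{2\pi i}\int_{a+1-iN}^{a+1+iN}q(\zeta)b(\zeta)\,d\zeta+O\big(e^{-t}q(a_n)\big).\tag{9}$$

To justify the error, note that $r=O(t)$. The high energies and the horizontal segments both contribute $O(e^{(C-N^2)t})$, while $q(a_n)\ge e^{-Ct}$, with $C$ independent of $N$. The same error bound covers the shifts below.

*Case 1: $\alpha>\sigma$ or $\sigma=0$.* Here $a_n=\alpha_n$ for large $n$. Move the segment to $\operatorname{Re}\zeta=\alpha_n$, where $q(\alpha_n+i\xi)=q(\alpha_n)e^{-t\xi^2}$. By Taylor's formula, (9) equals

$$\frac{q(a_n)}{\sqrt{4\pi t}}\Big[b(\alpha_n)-\frac{b''(\alpha_n)}{4t}+O(t^{-2})\Big].$$

If $\alpha>0$, the bracket tends to $2\alpha\langle P_{\alpha,w},f\rangle$. If $\alpha=0$ and $M$ is critical, it tends to $2\tilde\phi(w)\langle\phi,f\rangle$. If $\alpha=0$ and $M$ is subcritical, use $B(\zeta)=2\zeta A(\zeta)$, $2\alpha_n=r/t$ and (1). The bracket is then

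$$\frac rt\Big(A(\alpha_n)f-r^{-1}A'(\alpha_n)f+O(t^{-1})\Big)(z_n)=\frac rt\big(\langle S_w,f\rangle+o(1)\big).$$

Each alternative has the asserted form.

*Case 2: $\sigma>0$ and $\alpha\le\sigma$.* Here $a_n\to\sigma$. Write

$$b(\zeta)=\frac{2\sigma\tilde\phi(z_n)\langle\phi,f\rangle}{\zeta-\sigma}+b_0(\zeta),$$

with $b_0$ holomorphic on $\operatorname{Re}\zeta\ge\sigma$. Moving the segment to $\operatorname{Re}\zeta=a_n$ shows that $b_0$ contributes $O(t^{-1/2}q(a_n))$.

For the pole term, extend the segment to the whole vertical line, within the error in (9). Use $(\zeta-\sigma)^{-1}=\int_0^\infty e^{-(\zeta-\sigma)s}ds$, and then shift $s$ by $2t(a_n-\alpha_n)$:

$$\frac1{2\pi i}\int\frac{q(\zeta)}{\zeta-\sigma}\,d\zeta=\int_0^\infty\frac{e^{\sigma s-(r+s)^2/4t}}{\sqrt{4\pi t}}\,ds=\frac{q(a_n)}{\sqrt{4\pi t}}\,J_n,$$

$$J_n=\int_{-2t(a_n-\alpha_n)}^\infty e^{-(a_n-\sigma)s-s^2/4t}\,ds .$$

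By Fatou's lemma $J_n\to\infty$. Also $J_n\le\sqrt{4\pi t}$, since $a_n=\alpha_n$ or $a_n=\sigma$. So the assertion holds with $c_n=2\sigma\tilde\phi(z_n)\,x^{k/2}q(a_n)J_n/\sqrt{4\pi t}$. ∎

### 5.3. The map $\pi$

Let $z_n=(z_{n,1},z_{n,2})\in X$ converge to $(w_1,w_2,\omega)\in\partial\widetilde X$. We evaluate $\ell$ and $W$ at $z_n$, so $\ell\to\infty$. Let $f=f_1\otimes f_2$, where $f_j\in C_c^\infty(M_j)$ is nonnegative and nonzero. Then

$$R(\mu)f(z_n)=\int_0^\infty u_f(t)\,dt,\qquad u_f(t)=e^{-\kappa^2t}\prod_{j=1}^2e^{-tL_j}f_j(z_{n,j})>0.\tag{10}$$

Put $a_j(\tau)=\max(\sigma_j,\omega_j/(2\tau))$. Whenever $t/\ell\to\tau\in(0,\infty)$, Proposition 4 gives

$$u_f(t)=We^{\ell\Phi(\tau)+o(\ell)},\qquad \Phi(\tau)=-\kappa^2\tau+\sum_j\big(\tau a_j(\tau)^2-\omega_ja_j(\tau)\big).\tag{11}$$

Since this holds along every such sequence, it holds for $t=\ell\tau$ locally uniformly in $\tau$.

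The derivative $\Phi'(\tau)=a_1(\tau)^2+a_2(\tau)^2-\kappa^2$ decreases from $+\infty$ to $\sigma_1^2+\sigma_2^2-\kappa^2<0$, strictly until it reaches that value. So $\Phi$ has a unique maximum point $\tau_*$. If $\omega\in\mathcal I$, then $1/(2\tau_*)=\kappa$. If $\kappa\omega_1\le\sigma_1$, then $1/(2\tau_*)=\sqrt{\kappa^2-\sigma_1^2}/\omega_2\le\kappa$. The third case is symmetric. In all cases $(a_1(\tau_*),a_2(\tau_*))=a(\omega)$.

**Claim.** *For each $\delta>0$, the part of (10) with $|t/\ell-\tau_*|>\delta$ is $o(1)$ times the whole.*

For $t/\ell$ in a compact subset of $(0,\infty)$, this follows from (11). By (11), the whole integral is also at least $e^{-C\ell}$. So it suffices, given $\Lambda$, to find $N$ such that the ranges $t\ge N\ell$ and $t\le\ell/N$ contribute $O(e^{-\Lambda\ell})$.

For large times, (8) gives $u_f(t)\le Ce^{-(\kappa^2-\sigma_1^2-\sigma_2^2)t}$, which is enough. For small times put $\lambda=\Lambda+2$. We have $|L_jx_j^\lambda|\le C_\lambda x_j^\lambda$, so $e^{C_\lambda t}x_j^\lambda$ is a positive supersolution for $\partial_t+L_j$. A multiple of it therefore dominates $e^{-tL_j}f_j$. Since $r_1+r_2\ge\ell$, this gives $u_f(t)\le Ce^{2C_\lambda t-\lambda\ell}$, and any $N\ge2C_\lambda$ works. The claim follows.

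Let $f'$ be a second test function of the same kind. The claim holds for both $f$ and $f'$ with some sequence $\delta_n\to0$ in place of $\delta$. By Cauchy's mean value theorem, there are $t_n$ with $t_n/\ell\to\tau_*$ and

$$\frac{R(\mu)f(z_n)}{R(\mu)f'(z_n)}=(1+o(1))\frac{u_f(t_n)}{u_{f'}(t_n)}\longrightarrow\frac{\langle K,f\rangle}{\langle K,f'\rangle},\qquad K=K^1_{a_1,w_1}\otimes K^2_{a_2,w_2}.$$

The limit is Proposition 4, since the numbers $c_n$ cancel.

By Harnack's inequality, every subsequence of $R(\mu;\cdot,z_n)/R(\mu;o,z_n)$ has a further subsequence converging locally uniformly to some $U>0$ with $U(o)=1$. The last display forces $U=K/K(o)$. So the whole sequence converges to this function.

Thus $\pi(z_n)\to\pi(z)$ whenever $z_n\in X$ tends to $z\in\widetilde X$. Since $X$ is dense and both spaces are metrizable, $\pi$ is continuous. Its image is compact and dense, so $\pi$ is onto.

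### 5.4. The fibres of $\pi$

**Lemma 5.**

*(a) If $a\ge\sigma$ is not a pole, the functions $P_{a,y}$, $y\in\partial M$, are pairwise non-proportional.*

*(b) If $M$ is subcritical, the same is true of the $S_w$ for $w$ in some neighbourhood $\mathcal N$ of $\partial M$ in $\overline M$.*

*Proof.* We first show that $f\mapsto A(a)f|_{\partial M}$ maps $\dot C^\infty(\overline M)$ onto $C^\infty(\partial M)$. Put $s=k/2+a$. For smooth $v$ and integers $m\ge0$,

$$(L+a^2)(x^{s+m}v)\in-m(2a+m)\,x^{s+m}v+x^{s+m+1}C^\infty(\overline M).$$

The coefficient is nonzero for $m\ge1$. So Borel's lemma gives $u\in x^sC^\infty(\overline M)$ with any prescribed leading coefficient and with $f=(L+a^2)u\in\dot C^\infty(\overline M)$.

For two functions in $x^sC^\infty(\overline M)$, the boundary term in Green's formula on $\{x\ge\epsilon\}$ is $O(\epsilon^{2a+1})$. Hence, for all $f'\in C_c^\infty(M)$,

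$$\langle G(a)f,f'\rangle=\langle f,G(a)f'\rangle=\langle u,f'\rangle.\tag{12}$$

So $G(a)f=u$, which proves surjectivity.

Since $C_c^\infty$ is dense in $\dot C^\infty$, a linear relation among the $P_{a,y}$ and their $y$-derivatives would hold among the values and derivatives of every smooth function on $\partial M$. This proves (a). In the subcritical case it also shows that $P_{0,y},\partial_{y_1}P_{0,y},\dots,\partial_{y_k}P_{0,y}$ are linearly independent.

As $z\to y'\in\partial M\setminus\{y\}$, these $k+1$ functions are $O(x^{k/2})$ by (M3). In contrast,

$$-\partial_aP_{a,y}(z)\big|_{a=0}=x^{k/2}\big(rF(0;z,y)+O(1)\big),$$

and $F(0;y',y)>0$ by Lemma 3. So all $k+2$ functions are independent.

By (1), they are the value and the first derivatives of $w\mapsto S_w$ at $y$, in the coordinates $(y,1/r)$ of $\overline M_{\log}$. Choose real test functions $f_0,\dots,f_{k+1}$ dual to them. The map

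$$w\mapsto\big(\langle S_w,f_i\rangle/\langle S_w,f_0\rangle\big)_{i=1}^{k+1}$$

is smooth on $\overline M_{\log}$ near $y$, and its differential at $y$ is the identity. Hence the $S_w$ with $w$ near $y$ are pairwise non-proportional.

If (b) failed, there would be points $w_n\ne w_n'$, tending to $y,y'\in\partial M$, with $S_{w_n}$ proportional to $S_{w_n'}$. Passing to the limit and using (a) gives $y=y'$. This contradicts the previous paragraph. ∎

**End of the proof of Theorem B.** A positive multiple of $K^1_{a_1,w_1}\otimes K^2_{a_2,w_2}$ determines each factor up to a constant. It therefore determines $a_j$, through the equation $(L_j+a_j^2)K^j=0$. By Lemma 5(a), it also determines $w_j$ whenever $a_j>\sigma_j$.

In case (i), $\sigma_1=\sigma_2=0$ and $a(\omega)=\kappa\omega$, so $\omega$ is determined. The only identifications are therefore the stated ones on the side faces. By Lemma 5(b), $\pi$ is injective on the preimage of $\mathcal N_1\times\mathcal N_2$ in $\widetilde X$, which is a neighbourhood of the front face.

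In case (ii), $K^j=\phi_j$ is independent of $w_j$ when $a_j=\sigma_j$. So the fibres of $\pi$ on $\partial\widetilde X$ are exactly those described. A continuous surjection between compact Hausdorff spaces is a quotient map, which gives the topology. ∎

**Remark.** In (i), the absence of eigenvalues alone is not enough. Let $M_1=\mathbb R\times\Sigma$ with metric $dt^2+\cosh^2t\,g_\Sigma$, where $\Sigma$ is a closed connected surface. The function $u=1/\cosh t$ is positive and solves $L_1u=0$. So $L_1\ge0$, and there are no eigenvalues. But $u\in x_1^{k_1/2}C^\infty(\overline M_1)$, so $M_1$ is resonant: otherwise (12) would give $u=0$. By Theorem B, $\pi$ collapses each set $\overline M_1\times\{y_2\}$ to a point, including its intersection with the front face.
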